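\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}

\title{Sharp bounds for list decoding of the Hankel code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hankel code lies between the first- and second-order Reed-Muller codes and contains a Kerdock code. Calderbank, Gilbert, and Strauss showed that, given chosen samples of a signal $s$ of length $N$, one can list all Hankel codewords $\varphi$ with $|\ip{s}{\varphi}|^2\ge\nm{s}^2/k$ in time $\poly(k,\log N)$. We determine the cost of this problem for $k\le\sqrt N/12$. The worst-case number of such codewords is $\Theta(k^3)$. They can be listed in time $k^3\poly(\log N)$, so the exponent of $k$ is optimal. A second algorithm lists them in polynomial time from $O(k\log N)$ non-adaptive samples, which is optimal up to a constant factor. Both algorithms accept arbitrary complex signals, need no estimate of $\nm{s}$, and also list-decode the Kerdock subcode.
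\end{abstract}

\maketitle

\section{Introduction}

A decoder that reads only a few positions of a received word has uses well beyond error correction. It is also a learning algorithm and a tool for sparse approximation. Once such a decoder is known to run in polynomial time, three quantitative questions remain: how long its list must be, how many positions it must read, and how much computation it needs.

Call a unit-norm codeword $\varphi$ \emph{$k$-heavy} for a non-zero signal $s$ of length $N=2^n$ if
\[
|\ip{s}{\varphi}|^2\ge\nm{s}^2/k .
\]
For the first-order Reed-Muller code RM(1), the three questions are well understood. The codewords form an orthonormal basis, so at most $k$ are heavy, and the methods of \cite{GL,KM} can be made to find them in time $k\,\poly(n)$.

The second-order code RM(2) is a highly redundant set of vectors, and its lists grow with $N$ even for constant $k$. The \emph{Hankel code} keeps only the quadratic forms whose matrices are constant along reverse diagonals. It has $N^3/2$ codewords up to phase, and some pairs of them have constant dot product. Even so, Calderbank, Gilbert, and Strauss \cite{CGS} proved that its heavy codewords can be listed in time $\poly(k,n)$. Their argument bounds the number of heavy codewords by $O(k^{10})$, and they put the exponent of $k$ in their running time above $8$.

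We answer all three questions for the Hankel code when $k\le\sqrt N/12$. (The algorithm of \cite{CGS} is presented for $k<N^c$ with $c$ a small constant.) A signal has at most $16k^3$ heavy codewords, and it can have more than $k^3/8$. We list them in time $k^3\poly(n)$. Thus the amortized cost per codeword of a worst-case list is $\poly(n)$, although testing a single codeword by sampling takes about $k$ steps. We also list them in polynomial time from $O(kn)$ samples, and we show that $\Omega(kn)$ samples are needed. The time bound and the sample bound come from two different algorithms.

Our approach is to index the signal by binary polynomials, so that a Hankel matrix becomes a linear functional evaluated at a product. Irreducible polynomials then do three jobs. One of large degree splits the code into $O(k^2)$ incoherent pieces, which bounds the list. Several of small degree reduce decoding to instances of dimension $O(\log(kn))$, which saves samples. A random one of degree about $n-\log k$ yields $k^3\poly(n)$ subproblems, each with parameter $O(n)$ in place of $k$, and all of these can be solved from a few shared tables.

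Section~\ref{sec:prelim} sets up the notation and reviews earlier work. Section~\ref{sec:size} bounds the list size, and Section~\ref{sec:samples} treats the number of samples. Section~\ref{sec:fast} gives the fast algorithm and ends with the main result, Theorem~\ref{thm:main}. Section~\ref{sec:conc} contains corollaries and open questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials and signals}

Let $V_m$ be the space of polynomials in $\F_2[t]$ of degree less than $m$. We identify a polynomial with its vector of coefficients. We identify a linear functional on $V_m$ with a vector by means of the dot product. The number $\pi_D$ of irreducible polynomials of degree $D$ satisfies $\pi_D\ge 2^D/(2D)$ \cite{LN}.

We use the following observation twice. Let $p$ be irreducible of degree $D\le m$, and let $\xi$ be a non-zero functional on $V_m$ that vanishes on $pV_{m-D}$. Then $\xi$ induces a non-zero functional on the field $\F_2[t]/p$, so $(x,y)\mapsto\xi(xy)$ is a non-degenerate bilinear form on that field.

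A \emph{signal} is a function $V_m\to\C$. We normalize by averaging:
\[
\ip{f}{g}=\E_y f(y)\overline{g(y)},\qquad \widehat g(b)=\E_y g(y)(-1)^{b\cdot y},\qquad \nm{g}^2=\ip{g}{g}=\sum_b|\widehat g(b)|^2 .
\]
The notion of heaviness does not depend on this choice.

\begin{lemma}\label{lem:avg}
For a signal $g$, a subspace $W$, and a uniformly random $x$,
\[
\E_x\bigl|\E_{w\in W}\,g(x+w)-\widehat g(0)\bigr|^2=\sum_{\xi\in W^\perp,\ \xi\ne0}|\widehat g(\xi)|^2 .
\]
If $W$ is random and $\Pr(\xi\in W^\perp)\le\eta$ for every $\xi\ne0$, then the expectation of this quantity is at most $\eta\nm{g}^2$.
\end{lemma}

\begin{proof}
Averaging over $W$ keeps the Fourier coefficients in $W^\perp$ and removes the others. Apply Parseval's identity.
\end{proof}

We also use the standard median trick. Suppose each of $r$ independent complex estimates is within $\delta/\sqrt2$ of a number with probability at least $9/10$. Then their median, taken separately in the real and imaginary parts, is within $\delta$ of that number except with probability $2^{-\Omega(r)}$.

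Our algorithms may read $s$ at positions of their choice. An algorithm is \emph{non-adaptive} if these positions depend only on its random choices. Reading a sample and doing arithmetic on complex numbers have unit cost. Random irreducible polynomials are drawn by rejection, so running times are expected times. The parameter $k$ is a positive integer.

\subsection{Definition of the Hankel code}

An $n\times n$ binary Hankel matrix $P$ has entries $p_{a+b}$ for $0\le a,b<n$. We also regard $P$ as the functional on $V_{2n-1}$ with $P(t^a)=p_a$. Then $x^TPy=P(xy)$ modulo $2$.

\begin{definition}
The Hankel code $\Hk_n$ consists of the $2^{3n-1}$ signals
\[
\varphi_{P,\ell}(y)=i^{\,y^TPy+2\ell^Ty},\qquad y\in V_n,
\]
where $P$ is Hankel, $\ell\in\F_2^n$, and the exponent is computed over the integers.
\end{definition}

Expanding the exponent modulo $4$ shows that $\varphi=\varphi_{P,\ell}$ satisfies
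\begin{equation}\label{eq:cocycle}
\varphi(x+y)=\varphi(x)\varphi(y)(-1)^{P(xy)} .
\end{equation}
Conversely, a nowhere-zero solution of \eqref{eq:cocycle} is a codeword with matrix $P$, because its quotient by $\varphi_{P,0}$ is a character of $V_n$. The codewords with a given matrix form an orthonormal basis. For the other pairs we have the following classical bound.

\begin{lemma}\label{lem:dickson}
We have $|\ip{\varphi_{P,\ell}}{\varphi_{P',\ell'}}|\le2^{-\rank(P+P')/2}$.
\end{lemma}

\begin{proof}
The function $\omega=\varphi_{P,\ell}\overline{\varphi_{P',\ell'}}$ satisfies \eqref{eq:cocycle} with the matrix $R=P+P'$. Hence
\[
|\E\,\omega|^2=\E_y\,\omega(y)\,\E_x(-1)^{R(xy)}\le\Pr_y(Ry=0)=2^{-\rank R}.\qedhere
\]
\end{proof}

The code is closed under restriction to arithmetic progressions. Let $\varphi\in\Hk_n$ have matrix $P$, let $x\in V_n$, and let $h$ have degree $n-m$. For $v\in V_m$, put
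\begin{equation}\label{eq:restrict}
\varphi^{x,h}(v)=\varphi(x+hv)/\varphi(x)=\varphi(hv)(-1)^{P(xhv)} .
\end{equation}
By \eqref{eq:cocycle}, $\varphi^{x,h}$ is a codeword of $\Hk_m$ with matrix $u\mapsto P(h^2u)$. Its parameters can be computed in time $\poly(n)$.

\subsection{Decoding RM(1)}

We need a form of the Goldreich-Levin algorithm whose cost is linear in the sparsity and which does not use the norm of its input. The hashing argument is standard, and we include it to fix the exact guarantee.

\begin{lemma}\label{lem:GL}
Given an integer $m\ge1$ and access to a signal $g$ on $V_d$ with $d\le n$, one can compute in time $m\,\poly(n,\log m)$ a vector $\widetilde g$ with $O(mn^2)$ non-zero entries such that, with probability at least $1-2^{-n}$,
\[
\max_b|\widetilde g(b)-\widehat g(b)|\le\nm{g}/\sqrt m
\qquad\text{and}\qquad
\sum_b|\widetilde g(b)|^2=O(n^2)\nm{g}^2 .
\]
\end{lemma}

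\begin{proof}
Let $2^r$ be the least power of two that is at least $40m(d+1)$. Draw a uniform $x\in V_d$ and a uniform $d\times r$ binary matrix $U$. For $z\in\{0,1,t,\dots,t^{d-1}\}$, use a fast Hadamard transform to compute
\[
Y_z(\beta)=\E_{u\in\F_2^r}\,g(x+z+Uu)(-1)^{\beta\cdot u}
=\sum_{b:\,U^Tb=\beta}\widehat g(b)(-1)^{b\cdot(x+z)}
\]
for all $\beta$. Each $\beta$ proposes the candidate whose $a$th bit is $1$ exactly when $\Re\bigl(Y_{t^a}(\beta)\overline{Y_0(\beta)}\bigr)<0$.

Fix $b$. The difference $Y_z(U^Tb)-\widehat g(b)(-1)^{b\cdot(x+z)}$ has mean square at most $2^{-r}\nm{g}^2$. So, with probability at least $9/10$, all $d+1$ differences have modulus at most $\nm{g}/(2\sqrt m)$. If also $|\widehat g(b)|>\nm{g}/\sqrt m$, each difference changes the argument by less than $\pi/6$, and $U^Tb$ proposes $b$.

Repeat $O(n)$ times. For each candidate $b$, let $\widetilde g(b)$ be the median of the values $(-1)^{b\cdot x}Y_0(U^Tb)$. Set the other entries to zero. A union bound over all $2^d$ vectors $b$ gives the first inequality. The second follows from the first and the size of the support.
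\end{proof}

\subsection{Related Work}

The closest work is \cite{CGS}, and we know of no later improvement of its bounds for the Hankel code. Its list bound is $O(k^2)$ times the number of Hankel matrices of rank at most $2\log_2k+O(1)$. Inserting the exact count of these matrices \cite{Day} would lower $O(k^{10})$ to $O(k^6)$. An informal remark in \cite[Section~5.2]{CGS} suggests that lists of size about $k^5$ occur. With heaviness defined as in the main theorem of that paper, Theorem~\ref{thm:size} rules this out in our range of $k$.

Later work has concentrated on all of RM(2), beginning with the quadratic Goldreich-Levin theorem of Tulsiani and Wolf \cite{TW}. For a bounded signal, Bri\"et and Castro-Silva \cite{BC} find a quadratic whose correlation is within $\epsilon$ of the best, with cost quasi-polynomial in $1/\epsilon$. If the best correlation is $\tau$, Arunachalam, Dutt, Grewal, and Gupte \cite{ADGG} find a quadratic with correlation $\tau^{O(1)}$ in time $\poly(n,1/\tau)$. These results concern a larger code, and their dependence on the correlation is an unspecified polynomial or worse. They do not give the bounds proved here, and we do not improve them for RM(2).

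Over the integers, the analogue of a cubic list bound is the weak $L^6$ estimate for quadratic exponential sums. Bourgain \cite{Bou} proved that estimate up to a factor $N^\epsilon$, and Deng, Fan, Guo, Guo, and Luo \cite{DFGGL} recently removed the loss. We do not use these results. Our proof is for $\Z_4$-valued forms on $\F_2[t]$ and covers only $k=O(\sqrt N)$.

Several of our algorithmic ingredients are borrowed. Multiplying a signal by its shifted conjugate is the basis of the chirp decoder of Howard, Calderbank, and Searle \cite{HCS} and of \cite{TW}. Sampling the Fourier coefficients of such products by weight, and projecting the signal to raise its correlation with a codeword, appear in stabilizer bootstrapping \cite{CGYZ} and in \cite{BC}. Separating the constant term of a square function from the remainder is the idea of the high-low method \cite{GMW}. Hashing with random irreducible polynomials goes back to Rabin \cite{Rab}, and linking partial answers by short names is familiar from heavy-hitter algorithms such as \cite{LNNT}. Balancing many cheap trials against a few expensive ones is a device due to Levin.

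\section{The number of heavy Hankel codewords}\label{sec:size}

In this section, we partition the code into a small number of incoherent sets. Let $j$ be the integer with
\begin{equation}\label{eq:j}
2k\le2^j<4k .
\end{equation}
If $k\le\sqrt N/4$, then $2j\le n$.

\begin{lemma}\label{lem:classes}
If $2j\le n$, the $n\times n$ Hankel matrices can be partitioned into $2^{2j-1}$ classes so that distinct matrices in a class differ by a matrix of rank at least $2j$.
\end{lemma}

\begin{proof}
Fix an irreducible $p$ of degree $2n-2j$. Classify a matrix by its restriction, as a functional, to $pV_{2j-1}\subseteq V_{2n-1}$. The difference $R$ of two distinct matrices in a class is non-zero and vanishes on $pV_{2j-1}$. So $R(xy)$ is a non-degenerate form on the field $\F_2[t]/p$, which has dimension $2n-2j\ge n$. The matrix $R$ represents the restriction of this form to $V_n$, a subspace of codimension $n-2j$. Each unit of codimension lowers the rank by at most two. Therefore
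\[
\rank R\ge(2n-2j)-2(n-2j)=2j.\qedhere
\]
\end{proof}

The next lemma is the usual Johnson-type bound.

\begin{lemma}\label{lem:johnson}
In a set of unit vectors whose pairwise dot products have modulus at most $1/(2k)$, at most $2k$ vectors are $k$-heavy.
\end{lemma}

\begin{proof}
Let $\nm{s}=1$ and let $\varphi_1,\dots,\varphi_M$ be heavy. Multiply them by phases so that each $\ip{s}{\varphi_a}$ is positive. Then
\[
M^2/k\le\Bigl\langle s,\sum_a\varphi_a\Bigr\rangle^2\le\Bigl\|\sum_a\varphi_a\Bigr\|^2\le M+M^2/(2k).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:size}
Let $k\le\sqrt N/4$. Every non-zero signal has at most $16k^3$ $k$-heavy Hankel codewords, and some signal has more than $k^3/8$.
\end{theorem}

\begin{proof}
Group the codewords by the class of their matrix. By Lemma~\ref{lem:dickson}, and by orthogonality when the matrices agree, dot products within a group have modulus at most $2^{-j}\le1/(2k)$. There are $2^{2j-1}<8k^2$ groups, and each has at most $2k$ heavy members.

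For the lower bound, let $r=\lfloor\log_2k\rfloor$ and let $s$ be the indicator function of $V_{n-r}$. Allow only the last $2r$ parameters of $P$ and the last $r$ entries of $\ell$ to be non-zero. This gives $8^r>k^3/8$ codewords that equal $1$ on $V_{n-r}$. Each has $|\ip{s}{\varphi}|^2=2^{-r}\nm{s}^2\ge\nm{s}^2/k$.
\end{proof}

The upper bound lets us shorten a list without knowing $\nm{s}$. Call an estimate of $\ip{s}{\varphi}$ \emph{$k$-accurate} if its error is at most $\nm{s}/(5\sqrt k)$.

\begin{lemma}\label{lem:prune}
Let $k\le\sqrt N/12$, and suppose that each member of a set of codewords has a $k$-accurate estimate. Then the $432k^3$ members with the largest estimates, in modulus, include every $k$-heavy member.
\end{lemma}

\begin{proof}
A $k$-heavy member has an estimate of modulus at least $0.8\nm{s}/\sqrt k$. Any member with such an estimate is $3k$-heavy, since $0.6^2>1/3$. There are at most $16(3k)^3$ of those.
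\end{proof}

We refer to this selection as \emph{pruning}. From now on, $k\le\sqrt N/12$.

\section{List Decoding from Few Samples}\label{sec:samples}

If time is no concern, $O(kn)$ samples suffice by a routine argument.

\begin{lemma}\label{lem:est}
From $O(km)$ independent uniform samples of a signal $g$ on $V_m$, one can estimate $\ip{g}{\chi}$ for any $\chi\in\Hk_m$ in time $k\,\poly(m)$. With probability at least $1-2^{-m}$, all the estimates are $k$-accurate.
\end{lemma}

\begin{proof}
The mean of $500k$ samples of $g\overline\chi$ has variance at most $\nm{g}^2/(500k)$. Take the median of $O(m)$ such means, and use a union bound over $\Hk_m$.
\end{proof}

The difficulty is that $\Hk_n$ is too large to search. We will search instead on about $n/m$ progressions of dimension $m=O(\log(kn))$ and join the answers, as the next lemma allows.

\begin{lemma}\label{lem:glue}
Let $d_1,\dots,d_q$ be distinct irreducible polynomials of degree $D$, with $qD<n$. Put $h_a=\prod_{b\ne a}d_b$ and $m=n-(q-1)D$. Then the spaces $h_aV_m$ span $V_n$. Moreover, for any $x$, a codeword $\varphi\in\Hk_n$ is determined by $\varphi^{x,h_1},\dots,\varphi^{x,h_q}$ and can be computed from them in time $\poly(n)$.
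\end{lemma}

\begin{proof}
Let $h=\prod_a d_a$. The space $h_aV_m$ contains every multiple of $h$ in $V_n$. Since $m\ge D$, its image in $\F_2[t]/h$ is the whole ideal generated by $h_a$. The $h_a$ have no common factor, so these ideals sum to the whole ring. This proves the first claim. The same argument with $h^2$ shows that the spaces $h_a^2V_{2m-1}$ span $V_{2n-1}$.

The matrix of $\varphi^{x,h_a}$ gives $P$ on $h_a^2V_{2m-1}$, so $P$ is determined. Then \eqref{eq:restrict} gives the character $\varphi/\varphi_{P,0}$ on each $h_aV_m$, so $\ell$ is determined. Both steps are linear systems over $\F_2$.
\end{proof}

To know which answers belong together, we compare them on a progression that is contained in all the others.

\begin{algorithm}\label{alg:few}
Let $D=\lceil6\log_2(kn)\rceil+c_0$, where $c_0$ is a large constant. If $n\le3D$, take all of $\Hk_n$ as candidates and go to Step 4. Otherwise write $n=qD+e$ with $D<e\le2D$, and put $m=e+D$.
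\begin{enumerate}
\item Independently draw a uniform $x\in V_n$ and uniform irreducible polynomials $d_1,\dots,d_q$ of degree $D$. Put $h=\prod_a d_a$ and $h_a=h/d_a$.
\item For each $a$, apply Lemma~\ref{lem:est} with parameter $4k$ to the signal $v\mapsto s(x+h_av)$ on $V_m$. Prune $\Hk_m$ with parameter $4k$ to a list $L_a$. The \emph{name} of $\chi\in L_a$ is $\chi^{0,d_a}\in\Hk_e$.
\item If the $d_a$ are distinct, consider each name that occurs exactly once in every $L_a$. Apply Lemma~\ref{lem:glue} to the $q$ codewords with that name. If a solution exists, make it a candidate.
\item Apply Lemma~\ref{lem:est} to $s$ with fresh samples, and prune the candidates.
\end{enumerate}
\end{algorithm}

\begin{proposition}\label{prop:few}
Algorithm~\ref{alg:few} is non-adaptive, uses $O(kn)$ samples, and runs in time $\poly(k,n)$. With probability at least $9/10$, its output contains every $k$-heavy codeword.
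\end{proposition}

\begin{proof}
Step 2 uses $S=O(qkm)=O(kn)$ samples, and Step 4 uses $O(kn)$ more. Their positions do not depend on $s$. The time is polynomial because $2^D=\poly(k,n)$. Step 4 fails with probability at most $2^{-n}<1/100$. It remains to show, for $n>3D$, that all heavy codewords become candidates. Pruning in Step 2 is legitimate because $4k\le2^{m/2}/12$. Assume $\nm{s}=1$.

We first remove large values. Put $\tau^2=100S\ge100k$, and let $s_0$ be $s$ with all values of modulus greater than $\tau$ replaced by zero. Each sample position is uniformly distributed. So Step 2 sees no such value, except with probability $S/\tau^2=1/100$, and we may analyze Steps 1--3 as if they were run on $s_0$. For every codeword $\varphi$,
\[
|\ip{s-s_0}{\varphi}|\le\E|s|^2/\tau\le1/(10\sqrt k).
\]

Next we show that heavy codewords survive restriction. Put $\eta=2n2^{-D}\ge q/\pi_D$. By Lemma~\ref{lem:glue} with two polynomials, a non-zero functional on $V_{n'}$, where $n'>2D$, vanishes on $dV_{n'-D}$ for at most one irreducible $d$ of degree $D$. Revealing the factors of $h_a$ one at a time, we see that a fixed non-zero functional on $V_n$ vanishes on $h_aV_m$ with probability at most $\eta$.

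Let $s_a(v)=s_0(x+h_av)$. Apply Lemma~\ref{lem:avg} and Chebyshev's inequality to $|s_0|^2$, whose squared norm is at most $\tau^2$. Do the same for $s_0\overline\varphi$, for each of the at most $16k^3$ codewords $\varphi$ that are $k$-heavy for $s$. Except with probability $q\eta(\tau^2+1600k^4)$, we obtain
\[
\nm{s_a}^2\le2\qquad\text{and}\qquad|\ip{s_a}{\varphi^{x,h_a}}|\ge0.8/\sqrt k
\]
for all $a$ and all such $\varphi$. Then $\varphi^{x,h_a}$ is $4k$-heavy for $s_a$. Except with a further probability $q2^{-m}\le\eta$, each of these restrictions lies in its list $L_a$. The name of $\varphi^{x,h_a}$ is $\varphi^{x,h}$, which is the same for every $a$.

Finally, we show that names are unique. The list $L_a$ depends only on $x$, $h_a$, and its own sample points, so it is independent of $d_a$. Since $m>2D$, Lemma~\ref{lem:glue} with two polynomials shows that two distinct members of $\Hk_m$ agree on $dV_e$ for at most one irreducible $d$ of degree $D$. Hence some list contains a repeated name with probability $O(k^6)q/\pi_D=O(k^6\eta)$. The $d_a$ fail to be distinct with probability at most $q\eta$.

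If none of these failures occurs, Step 3 recovers every heavy codeword. The terms involving $\eta$ total $O(k^6n^2\eta)=O(2^{-c_0})$, which is below $1/100$ for large $c_0$.
\end{proof}

A counting argument shows that no algorithm can use substantially fewer samples. Some limit on the length of the output is needed for such a statement. We allow $N^2$, which exceeds $432k^3$.

\begin{proposition}\label{prop:lower}
Suppose an algorithm, possibly adaptive, uses at most $Q$ samples and outputs at most $N^2$ codewords. If, for every non-zero signal, its output contains all $k$-heavy codewords with probability at least $2/3$, then $Q\ge kn/20$.
\end{proposition}

\begin{proof}
Draw $\varphi\in\Hk_n$ uniformly. Let $A$ contain each position independently with probability $\min(1,2/k)$, and put $s=\varphi1_A$. The codeword $\varphi$ is $k$-heavy whenever $|A|\ge N/k$. By Chebyshev's inequality, this fails with probability at most $2k/N\le1/72$.

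We may assume that no position is read twice. The expected number of non-zero samples is then at most $2Q/k$, so there are more than $n/4$ of them with probability at most $8Q/(kn)$.

Now fix $A$ and the algorithm's random choices. Each non-zero sample has four possible values. So at most $4^{n/4}=\sqrt N$ executions see no more than $n/4$ non-zero samples. Together they list at most $N^{5/2}$ codewords, a fraction at most $2/\sqrt N\le1/6$ of $\Hk_n$. Hence $2/3\le1/72+8Q/(kn)+1/6$, which gives the claim.
\end{proof}

\section{Fast List Decoding of the Hankel Code}\label{sec:fast}

We now reduce the time to $k^3\poly(n)$. We may assume that $n$ exceeds a fixed constant. In the analysis we take $\nm{s}=1$, but the algorithm does not use this normalization. Take $j$ as in \eqref{eq:j}, and in this section put
\[
B=2^j,\qquad D=n-j\ge n/2 .
\]
Let $h$ be a uniformly random irreducible polynomial of degree $D$. Our plan has three parts.
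\begin{enumerate}
\item Partial information about a codeword, which we call its label, defines a projection of $s$. A $k$-heavy codeword is likely to be $O(n)$-heavy for its projection.
\item We produce $k^3\poly(n)$ labels that are likely to include the label of any given heavy codeword.
\item We run Algorithm~\ref{alg:few} on each projection. That algorithm is non-adaptive, so all the runs can share their access to $s$.
\end{enumerate}

\subsection{Labels and projections}

We begin with two properties of $h$. For $v\in V_j$, define
\[
g_v(x)=s(x+hv)\overline{s(x)} .
\]

\begin{lemma}\label{lem:h}
Each non-zero functional on $V_n$ vanishes on $hV_j$ with probability at most $2n/k$. Also,
\[
\E_h\sum_{v\ne0}\nm{g_v}^2\le2nB .
\]
\end{lemma}

\begin{proof}
Let $\xi\ne0$, and suppose that $\xi$ vanishes on $h_0V_j$ for at least one irreducible $h_0$ of degree $D$. Then $\xi(uv)$ is non-degenerate on $\F_2[t]/h_0$. Since $j\le D$, the pairing $\xi(uv)$ on $V_{D+1}\times V_j$ has rank $j$. So only $2^{D+1-j}$ polynomials $u\in V_{D+1}$ satisfy $\xi(uV_j)=0$. The probability that $h$ is one of them is at most $2^{D+1-j}/\pi_D\le4D/B\le2n/k$.

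A non-zero member of $V_n$ has at most one irreducible factor of degree $D\ge n/2$. Hence the products $hv$, over all $h$ and all $v\ne0$, are distinct. It follows that
\[
\E_h\sum_{v\ne0}\nm{g_v}^2\le\frac1{\pi_D}\sum_{y\in V_n}\E_x|s(x+y)|^2|s(x)|^2=\frac N{\pi_D}\le2nB.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{label} is a pair $\nu=(\Lambda,\psi)$, where $\Lambda$ is a functional on $V_{n+j-1}$ and $\psi\in\Hk_j$ has the matrix $u\mapsto\Lambda(hu)$. The \emph{projection} of $s$ with label $\nu$ is
\begin{equation}\label{eq:proj}
s_\nu(x)=\E_{v\in V_j}\,s(x+hv)\,\overline{\psi(v)}\,(-1)^{\Lambda(xv)} .
\end{equation}
The label of a codeword $\varphi$ with matrix $P$ is given by $\Lambda(u)=P(hu)$ and $\psi=\varphi^{0,h}$.
\end{definition}

We write $\Lambda_v\in\F_2^n$ for the vector that represents $x\mapsto\Lambda(xv)$.

\begin{lemma}\label{lem:proj}
Fix a $k$-heavy codeword $\varphi$, and let $\nu=(\Lambda,\psi)$ be its label. For every $h$,
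\begin{equation}\label{eq:signal}
\frac1B\sum_{v\ne0}\overline{\psi(v)}\,\widehat{g_v}(\Lambda_v)\ \ge\ \frac1{2k}.
\end{equation}
With probability at least $9/10$ over $h$, the codeword $\varphi$ is $21n$-heavy for $s_\nu$.
\end{lemma}

\begin{proof}
By \eqref{eq:restrict}, $s_\nu\overline\varphi$ is the average of $s\overline\varphi$ over cosets of $hV_j$. Thus $s\mapsto s_\nu$ is an orthogonal projection, and $\ip{s_\nu}{\varphi}=\ip{s}{\varphi}$. Put $\gamma=|\ip{s}{\varphi}|^2\ge1/k$. Then
\[
\gamma\le\nm{s_\nu}^2=\ip{s_\nu}{s}=\E_{v\in V_j}\,\overline{\psi(v)}\,\widehat{g_v}(\Lambda_v).
\]
The term $v=0$ contributes exactly $1/B\le1/(2k)$, which proves \eqref{eq:signal}.

By Lemmas~\ref{lem:avg} and~\ref{lem:h}, the non-negative quantity $\nm{s_\nu}^2-\gamma$ has mean at most $2n/k$. So, with probability at least $9/10$, we have $\nm{s_\nu}^2\le\gamma+20n/k\le21n\gamma$.
\end{proof}

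For a position $x$, the \emph{table} at $(x,h)$ holds the numbers
\[
T_{x,h}(\chi)=\E_{v\in V_j}\,s(x+hv)\overline{\chi(v)},\qquad\chi\in\Hk_j .
\]
It takes one Hadamard transform of length $B$ for each of the $B^2/2$ matrices, so it can be built in time $k^3\poly(n)$. The function $v\mapsto\psi(v)(-1)^{\Lambda(xv)}$ belongs to $\Hk_j$. Hence this one table contains $s_\nu(x)$ for \emph{every} label $\nu$.

\subsection{The algorithm}

By \eqref{eq:signal}, once $\Lambda$ is known, the linear part of $\psi$ is a large Fourier coefficient of a function of $v$. The cost of finding that coefficient is proportional to the energy of the function. We will draw $\Lambda$ with probability proportional to the same energy. A label that is expensive to complete is therefore reached in correspondingly few draws.

Let $\psi_\Lambda\in\Hk_j$ be the codeword with matrix $u\mapsto\Lambda(hu)$ and linear part zero. Let $M=c_1n^3k^3$, where $c_1$ is a large constant.

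\begin{algorithm}\label{alg:fast}
One round consists of the following steps.
\begin{enumerate}
\item Draw $h$. For each non-zero $v\in V_j$, apply Lemma~\ref{lem:GL} to $g_v$ with parameter $320nk^2$, and store $\widetilde g_v$. Put $\widetilde g_0=0$ and $Z=\sum_{v,b}|\widetilde g_v(b)|^2$. If $Z=0$, end the round.
\item For each power of two $m\le M$, do the following $\lceil3M/m\rceil$ times.
\begin{enumerate}
\item Draw $(v,b)$ with probability $|\widetilde g_v(b)|^2/Z$. Then draw $\Lambda$ uniformly subject to $\Lambda_v=b$.
\item Apply Lemma~\ref{lem:GL} with parameter $m$ to the signal
\[
G_\Lambda(w)=\widetilde g_w(\Lambda_w)\overline{\psi_\Lambda(w)},\qquad w\in V_j .
\]
For each $\ell$ in the support of the result, record the label $(\Lambda,\psi)$ with $\psi(w)=\psi_\Lambda(w)(-1)^{\ell\cdot w}$.
\end{enumerate}
\item Make the random choices for Algorithm~\ref{alg:few} with parameter $21n$. Build the table at $(x,h)$ for each of its $O(n^2)$ sample positions $x$.
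\item For each recorded label $\nu$, run Algorithm~\ref{alg:few} on $s_\nu$ with these random choices, taking the samples from the tables. Output the union of the lists.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:time}
One round takes time $k^3\poly(n)$.
\end{lemma}

\begin{proof}
Step 1 makes fewer than $4k$ calls, each of cost $k^2\poly(n)$. If the results are sorted and their cumulative weights are stored, a draw in Step 2(a) and an evaluation of $G_\Lambda$ each cost $\poly(n)$. Each of the $O(n)$ values of $m$ therefore costs $\lceil3M/m\rceil\,m\,\poly(n)=k^3\poly(n)$. This also bounds the number of labels. Step 3 builds $O(n^2)$ tables, and Step 4 spends $\poly(n)$ time per label.
\end{proof}

\begin{lemma}\label{lem:round}
One round outputs any fixed $k$-heavy codeword $\varphi$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $\nu=(\Lambda,\psi)$ be the label of $\varphi$, and let $\ell$ be the linear part of $\psi$. By Lemmas~\ref{lem:h} and~\ref{lem:proj}, with probability at least $8/10$,
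\[
\sum_{v\ne0}\nm{g_v}^2\le20nB\qquad\text{and}\qquad\varphi\text{ is $21n$-heavy for }s_\nu .
\]
Assume this, and assume that all the calls in Step 1 succeed. Then $Z=O(n^2)\cdot20nB=O(n^3k)$, so $16k^2Z\le M$ if $c_1$ is large. By the Cauchy-Schwarz inequality,
\[
\frac1B\sum_{v\ne0}|\widetilde g_v(\Lambda_v)-\widehat{g_v}(\Lambda_v)|
\le\frac1B\sum_{v\ne0}\frac{\nm{g_v}}{\sqrt{320nk^2}}\le\frac1{4k}.
\]
Together with \eqref{eq:signal}, this gives
\[
\nm{G_\Lambda}\ge|\widehat{G_\Lambda}(\ell)|\ge\frac1{4k}.
\]
In particular, $Z>0$. Let $m$ be the power of two with
\[
16k^2\nm{G_\Lambda}^2<m\le32k^2\nm{G_\Lambda}^2 .
\]
A successful call on $G_\Lambda$ with parameter $m$ has error less than $1/(4k)$, so it records $\nu$.

For $v\ne0$, multiplication by $v$ embeds $V_n$ in $V_{n+j-1}$. So, for each $b$, exactly $B/2$ functionals satisfy the constraint in Step 2(a). One draw thus produces our $\Lambda$ with probability
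\[
\sum_{v\ne0}\frac{|\widetilde g_v(\Lambda_v)|^2}{Z}\cdot\frac2B
=\frac{2\nm{G_\Lambda}^2}{Z}\ge\frac m{16k^2Z}\ge\frac mM .
\]
This shows that $m\le M$, so Step 2 tries this value of $m$. Its $\lceil3M/m\rceil$ draws all miss $\Lambda$ with probability at most $e^{-3}$.

The random choices in Step 3 are independent of the earlier steps, and $21n\le\sqrt N/12$ for large $n$. By Proposition~\ref{prop:few}, the run on $s_\nu$ outputs $\varphi$ with probability at least $9/10$. The total failure probability is at most
\[
2/10+B2^{-n}+e^{-3}+2^{-n}+1/10<1/2.\qedhere
\]
\end{proof}

The tables also let us prune the output without spending time $k$ on each codeword.

\begin{lemma}\label{lem:query}
After preprocessing in time $k^3\poly(n)$, one can estimate $\ip{s}{\varphi}$ for any $\varphi\in\Hk_n$ in time $\poly(n)$. With probability at least $1-1/N$, all the estimates are $k$-accurate.
\end{lemma}

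\begin{proof}
For random $x$ and $h$, the number
\[
\overline{\varphi(x)}\,T_{x,h}(\varphi^{x,h})=\E_v\,(s\overline\varphi)(x+hv)
\]
has mean $\ip{s}{\varphi}$. By Lemmas~\ref{lem:avg} and~\ref{lem:h}, its variance is at most $2n/k$. The mean of $1000n$ independent copies has variance at most $1/(500k)$. Take the median of $O(n)$ such means, and use a union bound over $\Hk_n$. This needs $O(n^2)$ tables.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $1\le k\le\sqrt N/12$. Given chosen-sampling access to a non-zero signal $s\in\C^N$, consider the problem of producing a list of at most $432k^3$ Hankel codewords that contains every $\varphi$ with $|\ip{s}{\varphi}|^2\ge\nm{s}^2/k$.
\begin{enumerate}
\item There are at most $16k^3$ such codewords, and for some $s$ there are more than $k^3/8$.
\item The problem can be solved with probability at least $1-2/N$ in time $k^3\poly(\log N)$. Every algorithm that writes out the list needs time $\Omega(k^3)$ in the worst case.
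\item The problem can be solved with probability at least $9/10$ in time $\poly(k,\log N)$ from $O(k\log N)$ non-adaptive samples. Every algorithm that succeeds with probability at least $2/3$ needs $\Omega(k\log N)$ samples in the worst case.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Theorem~\ref{thm:size}, and it implies the lower bound in (2). Part (3) consists of Propositions~\ref{prop:few} and~\ref{prop:lower}.

For the upper bound in (2), run $4n$ independent rounds of Algorithm~\ref{alg:fast}. By Lemma~\ref{lem:round}, some heavy codeword is missed with probability at most $2^{3n-1}2^{-4n}<1/N$. By Lemma~\ref{lem:time}, the time and the number of candidates are both $k^3\poly(n)$. Estimate the candidates by Lemma~\ref{lem:query} and prune them by Lemma~\ref{lem:prune}.
\end{proof}

\section{Conclusion}\label{sec:conc}

\subsection{Corollaries}

Both algorithms finish with $k$-accurate estimates, so they can also exclude false positives.

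\begin{corollary}
If $\nm{s}$ is given, either algorithm of Theorem~\ref{thm:main} can return, at the same cost and with the same probability, a list that contains all $k$-heavy codewords and only $3k$-heavy codewords.
\end{corollary}

\begin{proof}
Keep the codewords whose estimates have modulus at least $0.8\nm{s}/\sqrt k$.
\end{proof}

The Kerdock code of \cite[Section~3]{CGS} consists of the Hankel codewords whose parameters $p_0,p_1,\dots$ obey the linear recurrence given by a fixed primitive polynomial of degree $n$. Distinct matrices of this kind differ by a non-singular matrix.

\begin{corollary}
For $k\le\sqrt N/12$, a list of at most $6k$ Kerdock codewords that contains all the $k$-heavy ones can be found with probability at least $9/10$. This can be done in time $k^3\poly(\log N)$, or in polynomial time from $O(k\log N)$ non-adaptive samples.
\end{corollary}

\begin{proof}
Before the final pruning, discard the candidates that fail the recurrence. Dot products of distinct Kerdock codewords have modulus at most $N^{-1/2}\le1/(6k)$. By Lemma~\ref{lem:johnson}, at most $6k$ of them are $3k$-heavy. The proof of Lemma~\ref{lem:prune} then applies with $6k$ in place of $432k^3$.
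\end{proof}

\subsection{Improvements}

Three questions remain open here.
\begin{itemize}
\item Our fast algorithm uses $k^3\poly(n)$ samples, and the running time of our sample-optimal algorithm is a polynomial of high degree. We do not know whether a single algorithm can use $k\,\poly(n)$ samples and $k^3\poly(n)$ time.
\item For $k>\sqrt N/12$, exhaustive search takes time $N^3\poly(n)\le k^6\poly(n)$, and we prove nothing better. The integer result of \cite{DFGGL} suggests that the cubic list bound continues to hold in this range.
\item Kerdock lists have size $O(k)$, so our time lower bound does not apply to that subcode. The best exponent of $k$ for Kerdock decoding lies between $1$ and $3$.
\end{itemize}

\end{document}
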